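# The critical curve for Nakao's problem in two and in higher space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakao's problem asks for the curve in the $(p,q)$-plane that separates small-data global existence from blow-up for $u_{tt}-\Delta u+u_t=|v|^p$, $v_{tt}-\Delta v=|u|^q$ in $\mathbb R^n$. For $n\ge2$ the curve was known only when $n=3$. We determine it for every $n\ge2$, without symmetry assumptions. For $n\ge5$ the existence part requires $H^2$-subcritical growth of the nonlinearities. We also decide the critical case. Solutions blow up on the curve when $n=2$, as they do when $n=3$. For $n\ge4$, in contrast, the main branch of the curve belongs to the region of global existence.

## 1. Introduction

Consider
$$
u_{tt}-\Delta u+u_t=F(v),\qquad v_{tt}-\Delta v=G(u),\qquad (u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1),\tag{1.1}
$$
with data in $C_c^\infty(\mathbb R^n)$ supported in $|x|\le\rho_0$. Nakao's problem is the case $F=|v|^p$, $G=|u|^q$ with $p,q>1$. A *global weak solution* is a distributional solution of this Cauchy problem, supported in $|x|\le t+\rho_0$, with $u,v,F(v),G(u)\in L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$.

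### Known results

Wakasugi [W], Chen–Reissig [CR] and Kita–Kusaba [KK] proved blow-up, in their respective solution classes, when
$$
\max\Big\{\frac{\max(p,q)+1}{pq-1}-\frac n2,\ \ \frac{q+2}{pq-1}-(n-1),\ \ \frac{2+1/p}{pq-1}-\frac{n-1}2\Big\}>0 .
$$

- For $n=1$ this covers all $p,q$, and Chen [C1] found the sharp lifespan.
- For $n=2$, Chen [C2] proved global existence when $q>2$ and $p>\max\{3,2+4/q\}$. On the diagonal $p=q$ this leaves the gap $1+\sqrt2\le p\le1+\sqrt5$.
- For $n=3$, Georgiev and Kita [GK1, GK2] found the critical curve and proved blow-up on it.
- For $n\ge4$ we know of no previous global existence result.

### The theorem

Put $h=(n-1)/2$ and
$$
\nu_n=\min\{n,\ hp,\ 2hp-1\},\qquad
a_n=\frac{2(p+1)}{pq-1}\quad(n\ge3),\qquad a_2=\frac{2(p+1)}{pq-2},
$$
with $a_2=\infty$ if $pq\le2$. Let $\mathcal G_n$ be the set of pairs $p,q>1$ such that
$$
\nu_n>a_n,\qquad\text{or}\qquad n\ge4\ \text{ and }\ hp=a_n<n .
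$$

We use two hypotheses on $F,G\in C^1(\mathbb R)$ with $F(0)=G(0)=0$.

**(A)** $|F'(z)|\lesssim|z|^{p-1}$ and $|G'(z)|\lesssim|z|^{q-1}$ for $|z|\le1$. For $|z|\ge1$, $|F'(z)|+|G'(z)|\lesssim|z|^{P-1}$, where $P>1$ and $(n-4)P<n$.

**(B)** $F(z)\gtrsim|z|^p$ and $G(z)\gtrsim|z|^q$ for $|z|\le1$. For $|z|\ge1$, $F(z),G(z)\gtrsim|z|^r$, where $r>1$.

**Theorem.** *Let $n\ge2$ and $p,q>1$.*

*(a) If $(p,q)\in\mathcal G_n$ and (A) holds, then for small $\varepsilon$ problem (1.1) has a global solution with $u,v\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$.*

*(b) If $(p,q)\notin\mathcal G_n$, (B) holds, $\int(u_0+u_1)\ge0$ and $\int v_1>0$, then (1.1) has no global weak solution for any $\varepsilon>0$.*

Both hypotheses hold for $F=|z|^p(1+z^2)^{(P-p)/2}$ and $G=|z|^q(1+z^2)^{(P-q)/2}$. For these nonlinearities the dichotomy is complete for all $n,p,q$. The new critical curves are as follows.

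| Dimension | Range of $p$ | Curve | On the curve |
|---|---|---|---|
| $2$ | $p\le2$ | $q=4/(p-1)$ | blow-up |
| $2$ | $2\le p\le4$ | $q=(6p+4)/p^2$ | blow-up |
| $2$ | $p\ge4$ | $q=1+3/p$ | blow-up |
| $n\ge4$ | $p<\frac{2n}{n-1}$ | $q=\frac{(n+3)p+4}{(n-1)p^2}$ | global existence |
| $4$ | $\frac83\le p<3$ | $q=\frac{p+3}{2p}$ | blow-up |

For pure powers, (B) always holds, and (A) means $(n-4)\max(p,q)<n$. This has three consequences.

1. For $n=2$ and $n=4$, every pair $p,q>1$ is decided.
2. For $n=5,6,7$, every pair in a neighbourhood of the whole curve is decided. Indeed $pq<\frac{n+7}{n-1}\le\frac n{n-4}$ on the curve.
3. In every dimension the critical exponent for $p=q$ is determined. It is $1+\sqrt3$ for $n=2$, and the positive root of $(n-1)p(p-1)=4$ for $n\ge3$.

We do not prove existence for pure powers with $n\ge5$ and $\max(p,q)\ge n/(n-4)$. For $n\ge8$ this restriction excludes part of the curve. The curve for $n=3$ is that of [GK2], and we include this case because it takes only a few more lines.

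### Method

The source $|v|^p$ travels along the light cone and leaves behind a profile $u\sim|x|^{-\nu_n}$, which then diffuses. The number $a_n$ is the decay rate of such a profile that the nonlinear feedback reproduces. For $n=3$ this mechanism appears in [GK2].

For $n\ge4$ the wave kernel is not a positive measure, and pointwise iteration loses derivatives. We instead use norms in which time is integrated first, as Beceanu and Goldberg [BG] did in $\mathbb R^3$, and estimate them by uniform resolvent bounds. We also subtract the Newtonian potential of the source from $v$. The remainder is subcritical, which gives existence on the curve itself.

Throughout, $S$ and $E$ are the forward fundamental solutions of $\Box=\partial_t^2-\Delta$ and $\Box+\partial_t$, and $\langle x\rangle=1+|x|$.

## 2. Proof of part (b)

Suppose that a global weak solution exists. Absorb $\varepsilon$ into the data, assume $r\le\min(p,q)$, and write $\nu=\nu_n$. Hypothesis (B) persists when $q$ increases, so for $n=2$ we may assume $\nu=a_2$. In particular $pq>2$ in that case. Set
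$$
M(T)=\int_0^T\!\!\int F(v),\qquad N(T)=\int_0^T\!\!\int G(u),\qquad \Phi(z)=\int_0^{|z|}\min(s^{p-1},s^{r-1})\,ds .
$$
The function $\Phi$ is convex, and $\Phi(z)\approx\min(|z|^p,|z|^r)\lesssim F(z)$. Below, $t,T,R$ are large.

**Step 1: a lower bound.** We have $\int v\,dx=\int v_0+t\int v_1+\int_0^tN$. Jensen's inequality gives
$$
\int F(v(t))\,dx\gtrsim t^n\,\Phi\big(t^{1-n}(1+N(t/2))\big).\tag{2.1}
$$

Next we use the Radon transform, as in [YZ]. For a unit vector $\omega$, the function $\int_{x\cdot\omega=\rho}v$ solves a one-dimensional wave equation with nonnegative source. It is therefore at least $\frac12\int v_1$ for $|\rho|\le t-\rho_0$. The set
$$
\Sigma_\omega=\{t-\rho_0-1\le x\cdot\omega\le t-\rho_0,\ |x|\le t+\rho_0\}
$$
has measure $\approx t^h$, so Jensen's inequality gives $\int_{\Sigma_\omega}F(v)\gtrsim t^{h-hp}$. Each $x$ lies in $\Sigma_\omega$ only for a set of $\omega$ of measure $O(t^{-h})$. Averaging in $\omega$ yields $\int F(v)\,dx\gtrsim t^{2h-hp}$. Together with (2.1),
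$$
M(T)\gtrsim\max\{1,\ T^{n-hp},\ T^{n+1-2hp}\}=T^{n-\nu}.\tag{2.2}
$$

**Step 2: a parabolic test function.** Let $\eta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\varphi=\eta((t+|x|^2)/R^2)^\ell$ with $\ell\ge2r/(r-1)$. Then
$$
|\varphi_t|+|\varphi_{tt}|+|\Delta\varphi|\lesssim R^{-2}1_{A_R}\varphi^{1/r},\qquad A_R=\{t\ge0,\ R^2\le t+|x|^2\le2R^2\}.
$$
Let $I=R^{-n-2}\iint F(v)\varphi$ and $J=R^{-n-2}\iint G(u)\varphi$. Let $I_*,J_*$ be the same expressions with the integrals restricted to $A_R$.

Test the equations with $\varphi$. The data terms are nonnegative. Apply Hölder's inequality separately where the solution has modulus at most $1$ and greater than $1$. This gives
$$
I\lesssim R^{-2}(J_*^{1/q}+J_*^{1/r}),\qquad J\lesssim R^{-2}(I_*^{1/p}+I_*^{1/r}).
$$
Hence $I+J\lesssim R^{-2}(1+I+J)$, so $I,J\le1$. It follows that
$$
I\lesssim R^{-2}J_*^{1/q}\lesssim R^{-2-2/q}I_*^{1/(pq)}.\tag{2.3}
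$$
Note that $M(R/2)\le R^{n+2}I$. With $a=2(p+1)/(pq-1)$ we obtain
$$
M(R/2)\lesssim R^{n-a},\qquad \iint_{A_R}G(u)\gtrsim R^{n+2}\big(R^{-n}M(R/2)\big)^q.\tag{2.4}
$$

If $\nu<a$, this contradicts (2.2). If $\nu=a=n$, then $F(v)$ is integrable, so $I_*=o(R^{-n-2})$. By (2.3), $I=o(R^{-n-2})$, which again contradicts (2.2). This finishes the proof for $n\ge4$. For $n=3$ only the case $\nu=a=p<3$ remains.

**Step 3: a better upper bound for $n=2$.** Integrate (2.1) over $[4R^2,8R^2]$ and use (2.4):
$$
R^4\gtrsim M(8R^2)\gtrsim R^6\,\Phi\big(R^{2-2q}M(R/2)^q\big).
$$
The argument of $\Phi$ therefore tends to zero, and $M(8R^2)\gtrsim R^{6+2p-2pq}M(R/2)^{pq}$. Since $\nu(pq-2)=2(p+1)$, the function $m(T)=T^{\nu-2}M(T)$ satisfies
$$
m(32T^2)\ge c\,m(T)^{pq}.
$$
Suppose $m$ is unbounded. Choose a large $T_0$ with $c^{1/(pq-1)}m(T_0)\ge e$, and put $T_{k+1}=32T_k^2$. Then $\log m(T_k)\ge(pq)^k-C$. But (2.4) gives $\log m(T_k)\lesssim\log T_k\lesssim2^k$, which is impossible as $pq>2$.

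Thus in all remaining cases
$$
M(T)\lesssim T^{n-\nu},\qquad \iint_{A_R}G(u)\gtrsim R^{n+2-\nu q}.\tag{2.5}
$$

**Step 4: the two bounds in (2.5) are incompatible.**

*Case $n=2$, $p\le2$.* Here $\nu=p-1$ and $\nu q=4$. Summing over dyadic $R$ shows that $N(t)\to\infty$. Then (2.1) gives $T^{p-3}M(T)\to\infty$, a contradiction.

*Case $n=2$, $p\ge4$.* Here $\nu=2$ and $p(q-1)=3$. We have $N(t)\gtrsim t^{2-q}$, so (2.1) gives $\int F(v)\,dx\gtrsim1/t$. Hence $M$ is unbounded, a contradiction.

*Case $n=2$, $2<p<4$, or $n=3$, $p<3$.* Here $\nu=hp>1$ and $\nu q=3+2/p$. We gain a logarithm, as [GK2] does for $n=3$.

Write $v=v^{\rm lin}+S*G(u)$ and recall that $S\ge0$. Let $T_k=4^k$ and $w_k=S*(1_{A_{2^k}}G(u))$, with $k$ large. For $|x|\ge4T_k$ put $I_k=[|x|-T_k,\,|x|+4T_k]$. The Poisson and Kirchhoff formulas give
$$
\int_{I_k}S(t-s,x-y)\,dt\gtrsim|x|^{-h}T_k^{1-h}\qquad\text{for }(s,y)\in A_{2^k}.
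$$
By (2.5), the mean of $w_k(\cdot,x)$ over $I_k$ is $\gtrsim|x|^{-h}T_k^{-1/p}$. Thus $\int_0^{2|x|}\Phi(w_k)\,dt\gtrsim|x|^{-hp}$. The sets $A_{2^k}$ are disjoint and $\Phi$ is superadditive on $[0,\infty)$, so
$$
\int_0^{2|x|}\Phi(S*G(u))\,dt\gtrsim|x|^{-hp}\log|x|.
$$
The standard bound $|v^{\rm lin}|\lesssim\langle t+|x|\rangle^{-h}\langle t-|x|\rangle^{-h}$ gives $\int\Phi(v^{\rm lin})\,dt\lesssim|x|^{-hp}$. Since $\Phi(S*G(u))\lesssim F(v)+\Phi(v^{\rm lin})$, integration in $x$ yields $M(T)\gtrsim T^{n-\nu}\log T$. This contradicts (2.5). ∎

## 3. Set-up for part (a)

Translate time so that the initial time is $t_0=\rho_0+3$, and let $\Gamma=\{t\ge2,\ |x|\le t\}$.

We first replace the data by sources. Let $\tau=t-t_0$, let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and let $\zeta_s$ be a standard mollifier at scale $s$. Put
$$
\bar u=\chi(\tau)\Big(\varepsilon u_0+\varepsilon\tau u_1+\tfrac12\tau^2\,\zeta_{|\tau|}*\big(\varepsilon\Delta u_0-\varepsilon u_1+F(\varepsilon v_0)\big)\Big).
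$$
Define $\bar v$ in the same way from $\varepsilon v_0$, $\varepsilon v_1$ and $\varepsilon\Delta v_0+G(\varepsilon u_0)$. The functions being mollified are Lipschitz, so $\bar u,\bar v$ are $O(\varepsilon)$ in $W^{3,\infty}$. Set
$$
f=1_{t<t_0}\big((\Box+\partial_t)\bar u-F(\bar v)\big),\qquad g=1_{t<t_0}\big(\Box\bar v-G(\bar u)\big).
$$
Both brackets vanish at $t=t_0$. So $f$ and $g$ are Lipschitz with norm $O(\varepsilon)$, and they have compact support in $\Gamma$.

For a norm $X$ chosen below, let $\mathcal B$ be the set of $v$ supported in $\Gamma$ with $v=\bar v$ for $t\le t_0$ and $\|v\|_X\le\varepsilon_*:=C_*\varepsilon$. Define
$$
u=E*(F(v)+f),\qquad \mathcal Tv=S*(G(u)+g).
$$
By causality, $u=\bar u$ and $\mathcal Tv=\bar v$ for $t\le t_0$. A fixed point of $\mathcal T$ therefore solves (1.1) for $t\ge t_0$. We shall prove, for small $\varepsilon_*$, that
$$
\|\mathcal Tv\|_X\lesssim\varepsilon_1:=\varepsilon+\varepsilon_*^{1+c_0}\qquad(v\in\mathcal B),\tag{3.1}
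$$
where $c_0>0$ and the constant does not depend on $C_*$. For $C_*$ large and then $\varepsilon$ small, it follows that $\bar v\in\mathcal B$ and $\mathcal T\mathcal B\subset\mathcal B$.

**Splitting the damped kernel.** For $|x|<t$ put $\varrho=\sqrt{t^2-|x|^2}$. The classical formula for $E$ inside the cone is
$$
E=c_ne^{-t/2}\varrho^{-h}I_{-h}(\varrho/2)=e^{-|x|^2/(2t+2\varrho)}\,b(\varrho).
$$
Bessel asymptotics give $b=O(\varrho^{-n/2})$ and $b'=O(\varrho^{-n/2-1})$ at infinity.

Let $\psi=\chi_1(t)\chi_2(x/t)$ be a smooth cutoff, equal to $1$ on $\{t\ge2,|x|\le t/2\}$ and supported in $\{t\ge1,|x|\le3t/4\}$. Put $K_1=\psi E$ and $K_2=(1-\psi)E$. With
$$
\Lambda(t,x)=1+\sqrt t+|x|,\qquad \mathcal K_k=1_{t\ge0}\,\Lambda^{-n-k},
$$
we have
$$
|K_1|\lesssim\mathcal K_0,\qquad|\nabla K_1|\lesssim\mathcal K_1,\qquad|\partial_tK_1|\lesssim\mathcal K_2.\tag{3.2}
$$

## 4. Existence for $n=2,3$

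In these dimensions $S(t)$ and $E(t)$ are positive measures of mass at most $t$. The mass of $K_2(t)$ is $O(e^{-ct})$.

**Lemma 1.** *Let $0<\nu<\nu'<n$. Suppose $H\ge0$ is supported in $\Gamma$ and $H(t,x)+\int_t^\infty H(s,x)\,ds\lesssim\Lambda(t,x)^{-\nu'}$ for all $t\ge0$. Then $E*H\lesssim\Lambda^{-\nu}$.*

*Proof.* For $K_2$, use $\Lambda(t,x)\le\Lambda(t-s,x-y)\Lambda(s,y)$ and the exponential decay. For $K_1$, the source times $s\le t/2$ and $s\ge t/2$ contribute at most constant multiples of
$$
\int\Lambda(t,x-y)^{-n}\langle y\rangle^{-\nu'}dy\qquad\text{and}\qquad\int\langle x-y\rangle^{-n}\Lambda(t,y)^{-\nu'}dy .
$$
Both integrals are $O(\Lambda^{-\nu'}\log(1+\Lambda))$. ∎

Choose $\nu\in(a_n,\nu_n)$ close to $\nu_n$. Let $\|v\|_X=\|v/w\|_{L^\infty(\Gamma)}$, with the weight $w$ given below. We check two facts:

- $1_\Gamma w^p$ satisfies the hypothesis of Lemma 1, so that $|u|\lesssim\varepsilon_1\Lambda^{-\nu}$;
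- $S*(1_\Gamma\Lambda^{-\nu q})\lesssim w$.

Together they give (3.1). In the second, write $\rho=|x-y|$ and $\tau=t-\rho$. Only points $y$ with $\tau\ge\max(2,|y|)$ contribute, and for these $t-|x|\le2\tau$.

**The case $n=2$.** Since $a_2<\nu<p-1$, we can choose
$$
\frac{\nu+1}p<\mu<\mu'<\min\Big\{1,\ \frac{\nu q}2-1\Big\}.
$$
Put $w=t^{-\mu}$ if $\mu\le\frac12$, and $w=t^{-1/2}\langle t-|x|\rangle^{1/2-\mu}$ otherwise. For $\nu<\nu'<\min\{2,p/2,p\mu-1\}$ we have $w^p\lesssim t^{-\nu'}\langle t-|x|\rangle^{\nu'-p\mu}$ on $\Gamma$. The last factor is integrable in $t$, which proves the first fact.

For the second, note that $\Lambda(s,y)^{-\nu q}\lesssim s^{-\mu'}\langle y\rangle^{-2-\eta}$ for some $\eta>0$. The time integral in Poisson's formula is bounded by
$$
\int_0^\tau\frac{s^{-\mu'}\,ds}{\sqrt{(\tau-s)(\tau-s+2\rho)}}\lesssim
\begin{cases}t^{-1/2}\tau^{1/2-\mu}\lesssim w,&\rho\ge t/2,\\ t^{-\mu'}\log(t/\rho)\lesssim w\,\rho^{\mu-\mu'},&\rho\le t/2.\end{cases}
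$$
Integrating against $\langle y\rangle^{-2-\eta}dy$ proves the second fact.

**The case $n=3$.** Here $\nu q>3$. Following [GK2], take $w=\Lambda^{-1}\ell^{3-\nu q}$ with $\ell=\langle t-|x|\rangle^{1/2}$. For $\nu'$ slightly larger than $\nu$ we have $w^p\lesssim\Lambda^{-\nu'}\ell^{\nu'-p(\nu q-2)}$. The exponent of $\ell$ is less than $-2$ because $\nu>a_3$, which proves the first fact. Kirchhoff's formula gives the second:
$$
S*(1_\Gamma\Lambda^{-\nu q})\lesssim\int\frac{(\ell+|y|)^{-\nu q}}{|x-y|}\,dy\lesssim\frac{\ell^{3-\nu q}}{\ell+|x|}\approx w .
$$

In both dimensions $u$ and $v$ are uniformly small. Hence $\mathcal T$ is a contraction on $\mathcal B$ for the complete metric $\|e^{-t}(v-\tilde v)\|_{L^\infty}$. The sources are bounded, so the fixed point lies in the energy class. ∎

## 5. Linear estimates for $n\ge4$

For $0<j<n$ write
$$
\|w\|_{j,c}=\big\|\,\|w(\cdot,x)\|_{L^c_t}\big\|_{L^{n/j}_x},\qquad\|w\|_j=\|w\|_{j,2},\qquad[w]_{j,\gamma}=\sup_{R\ge1}R^\gamma\|1_{t\ge R}\,w\|_j .
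$$
The notation $\|w\|^*_{j,c}$ means that $L^{n/j}$ is replaced by $L^{n/j,\infty}$. In Hölder's inequality the indices $j$ add. We write $\partial=(\partial_t,\nabla)$.

At time frequency $\lambda$, convolution with $S$ acts as $\mathcal R_\lambda=(-\Delta-(\lambda+i0)^2)^{-1}$. In particular $\mathcal R_0=(-\Delta)^{-1}$. We use the following known results.

**(R1)** [KRS, Theorem 2.2] For $h-1<j<h$,
$$\|\phi\|_{L^{n/j}}\lesssim\|(\Delta+a\cdot\nabla+z)\phi\|_{L^{n/(j+2)}},$$
uniformly in $a\in\mathbb C^n$, $z\in\mathbb C$ and $\phi\in W^{2,n/(j+2)}$. In particular $\mathcal R_\lambda:L^{n/(j+2)}\to L^{n/j}$ uniformly in $\lambda$.

**(R2)** [RXZ] At the endpoint, $\mathcal R_\lambda:L^{n/(h+2),1}\to L^{n/h,\infty}$ uniformly in $\lambda$.

**(R3)** [AH] $\|1_{|x|\le\rho}\mathcal R_\lambda1_{|x|\le T}\|_{L^2\to L^2}\lesssim|\lambda|^{-1}(\rho T)^{1/2}$ for $\rho,T\ge1/|\lambda|$.

We also use the Hankel function bound $O(|x|^{2-n}+|\lambda|^{h-1}|x|^{-h})$ for the kernel of $\mathcal R_\lambda$.

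Such bounds transfer to space-time. Suppose an operator $A$ acts at time frequency $\lambda$ with norm at most $m(\lambda)$ from $L^{n/j'}$ to $L^{n/j}$, where $j<n/2<j'$. Plancherel's theorem in $t$ and Minkowski's inequality give $\|AH\|_j\lesssim\|m(D_t)H\|_{j'}$. The same holds with a weak target space, because $L^{n/(2j),\infty}$ is normable.

**Lemma 2.** *Let $\alpha=h-1+\delta$ with $\delta>0$ small, let $\varsigma=\alpha/n<\frac12$, and assume $\|H\|_{\alpha+2}<\infty$.*

*(i) $\|S*H\|_j\lesssim\|H\|_{j+2}$ for $h-1<j<h$.*

*(ii) For $h-1<\kappa\le h$, $0<\theta<\frac12$ and $s\ge0$,*
$$
\big\||\partial_t|^s(S*H-\mathcal R_0H)\big\|^*_{\kappa,2}\lesssim\big\||\partial_t|^{s+\theta}H\big\|_{\kappa+2+\theta}.
$$

*(iii) Let $H$ be supported in $\Gamma\cap\{t\le2T\}$, with $T\ge1$. In the region $t-|x|\ge8T$,*
$$
|S*H|\lesssim t^{-h}(t-|x|)^{-h}\,T^{n+1/2-j}\|H\|_j\qquad(0<j<n).\tag{5.1}
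$$
*Moreover, for $R\ge32T$,*
$$
\|1_{t\ge R}\,S*H\|_\alpha\lesssim R^{\alpha-h}\Big(T^{h-\alpha}\|H\|_{\alpha+2}+T^\varsigma\|\langle\partial_t\rangle^\varsigma H\|_{n-\alpha}\Big).\tag{5.2}
$$

*Proof.* Part (i) follows from (R1).

(ii) Since $n\ge4$, we have $\kappa+2+\theta<n$. Let $\chi\in C_c^\infty$ equal $1$ on $|\xi|\le2$. Then $\chi(D)$ maps $L^{n/(\kappa+2+\theta)}$ into $L^{n/(\kappa+2),1}$. By (R1) or (R2), $\mathcal R_{\pm1}\chi(D)$ maps $L^{n/(\kappa+2+\theta)}$ into $L^{n/\kappa,\infty}$.

The symbol of $\mathcal R_{\pm1}(1-\chi(D))-\mathcal R_0$ is $|\xi|^{-2-\theta}$ times a Mikhlin multiplier. By the Hardy–Littlewood–Sobolev (HLS) inequality, this operator has the same mapping property. Scaling shows that $\mathcal R_\lambda-\mathcal R_0$ has norm $O(|\lambda|^\theta)$ between these spaces, and (ii) follows.

(iii) Inside the cone $|S|\lesssim(t^2-|x|^2)^{-h}$. Also $\|H\|_{L^1}\lesssim T^{n+1/2-j}\|H\|_j$ by Hölder's inequality. This proves (5.1). Taking $j=\alpha+2$ and integrating bounds the contribution of $t-|x|\ge8T$ by the first term in (5.2).

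In the rest of $\{t\ge R\}$ we have $|x|\ge R/2$. For $\rho\ge R/2$ consider
$$1_{\rho\le|x|\le2\rho}\,\mathcal R_\lambda\,1_{|x|\le2T}:\ L^{n/(n-\alpha)}\to L^{n/\alpha}.$$
If $|\lambda|\le1/T$, its kernel is $O(T^{1-h}\rho^{-h})$, so its norm is $O(\rho^{\alpha-h}T^\delta)$. If $|\lambda|\ge1/T$, interpolate (R3) with the $L^1\to L^\infty$ bound $|\lambda|^{h-1}\rho^{-h}$. This gives the norm $O(\rho^{\alpha-h}T^\varsigma|\lambda|^{\varsigma-\delta})$. As $\delta\le\varsigma$, both bounds are $O(\rho^{\alpha-h}T^\varsigma\langle\lambda\rangle^\varsigma)$. Transfer to space-time and sum over dyadic $\rho$. ∎

**Lemma 3.** *Let $K$ be $K_2$, $e^{-t}E$ or $e^{-t}S$. If $h-1<j\le j'<h+2$ and $j'\le j+2$, then $\|K*H\|_j\lesssim\|H\|_{j'}$. For $H$ supported in $\Gamma$ and $\gamma\ge0$, also $[K*H]_{j,\gamma}\lesssim[H]_{j',\gamma}$.*

*Proof.* Choose $\iota\in(h-1,h)$ with $\iota\le j\le j'\le\iota+2$. Let $H$ be a test function and $\operatorname{Re}z=b=1/16$. The Laplace transform of $E*H$ at $z$ is $(-\Delta+z^2+z)^{-1}\hat H(z)$. Since
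$$\operatorname{Re}\sqrt{z^2+z}\ge\sqrt{b^2+b}>\tfrac14,$$
its product with $e^{a\cdot x}$ is a Schwartz function for $a\in\mathbb R^n$, $|a|\le\frac14$. By (R1), convolution with $e^{a\cdot x-bt}E$ is bounded from $\|\cdot\|_{\iota+2}$ to $\|\cdot\|_\iota$, uniformly in such $a$.

Multiplying a convolution kernel by a function $\phi(t,x)$ multiplies its operator norm by at most $C\|\hat\phi\|_{L^1}$, because modulations preserve our norms. Cut $K_2$ into smooth pieces of unit size, centred at lattice points $(t_k,x_k)$. For the nonzero pieces, $t_k/2-C\le|x_k|\le t_k+C$. Take $|a|=\frac14$ with $a$ in the direction of $x_k$. Then the $k$-th piece has norm $O(e^{-t_k/16})$.

Each piece is supported in a ball of fixed radius. Decompose $H$ over unit spatial cubes, apply Hölder's inequality on each cube, and use $\ell^{n/j'}\subset\ell^{n/j}$. This gives the same bound from $\|\cdot\|_{j'}$ to $\|\cdot\|_j$. Now sum over $k$.

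For the weighted bound, note that sources in $t\le R/2$ reach $t\ge R$ only through pieces with $t_k\ge R/2-C$. For $e^{-t}E$ and $e^{-t}S$, repeat the argument with $a=0$ and $b=\frac12$. ∎

**Lemma 4.** *Let $k>-2$, $1\le c'\le c\le\infty$, $0<j<j'<n$ and $j+2/c\le j'+2/c'+k-2$. Then $\|\mathcal K_k*H\|^*_{j,c}\lesssim\|H\|^*_{j',c'}$. The case $(j',c')=(n,1)$ holds with $\|H\|_{L^1}$ on the right.*

*Proof.* Put $1/b=1+1/c-1/c'$. Then $\|\mathcal K_k(\cdot,x)\|_{L^b_t}\lesssim\langle x\rangle^{-n-k+2/b}\le|x|^{-n+j'-j}$. Apply Young's inequality in $t$ and the weak-type HLS inequality in $x$. ∎

## 6. Existence for $n\ge4$

### 6.1. Parameters and the norm

Hypothesis (A) persists when $p$ decreases. We may therefore assume that $p<3$ and that there is $\kappa\in(h-\frac14,h]$, with $\kappa=h$ if $p\le2$, such that
$$
\nu:=p\kappa<n,\qquad q\nu\ge J+\frac2p,\qquad\text{where }J:=\kappa+2.\tag{6.1}
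$$
There are three cases.

- If $hp<n$, take $\kappa=h$. The second inequality is then $hp\ge a_n$.
- If $hp\ge n\ge5$, take $\kappa=h$ and lower $p$ to just below $n/h$. The second inequality follows from $n\ge h+3$.
- If $n=4$ and $p\ge8/3$, then $4q>2+6/p$. When $p\ge3$, lower $p$ to just below $3$, which preserves this inequality. Take $\kappa$ just below $4/p$.

Fix $0<\delta\ll\theta\ll1$, depending on these exponents and on $P$. Set
$$
\sigma=\tfrac1p-\tfrac12,\qquad\alpha=h-1+\delta,\qquad\omega=\kappa-\tfrac1p,\qquad\beta=\kappa-\delta,\qquad\beta'=\beta+2\min(\sigma,0).
$$
Then $h-1<\alpha<\omega<\beta'\le\beta<h$. Put $d=\frac1p-\frac\delta2$ if $p<2$, and $d=0$ if $p\ge2$. Define
$$
\|v\|_X=\|v\|^*_{\kappa,p}+\|v\|_{\beta'}+[v]_{\alpha,d}+\|\partial v\|_\alpha+\|\partial v\|_\beta .
$$
Let $v\in\mathcal B$. By interpolation, $[v]_{\omega,d'}\lesssim\varepsilon_*$, where $d'=d\,\frac{\beta-\omega}{\beta-\alpha}$. For $p<2$ we have $d'=p^{-2}+O(\delta)$.

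We decompose $u=U+Z$ and $H:=G(u)+g=H_1+H_2$, where
$$
U=K_1*(F(v)+f),\qquad Z=K_2*(F(v)+f),\qquad H_1=G(U).
$$

### 6.2. The part $Z$

Let $v^\sharp(x)=\sup_t|v(t,x)|$. We claim that
$$
\|v^\sharp\|_{L^{n/j}}\lesssim\varepsilon_*\qquad\text{for }\alpha-\tfrac12<j\le\beta.\tag{6.2}
$$
For $j\le\alpha$, use space-time Littlewood–Paley projections $P_\lambda$. Bernstein's inequality gives $\|P_\lambda v\|_{j,\infty}\lesssim\lambda^{\alpha-j-1/2}\|\partial v\|_\alpha$ for $\lambda\ge1$, which is summable. The low frequencies are bounded by $\|v\|_\alpha$. Next, the inequality $(v^\sharp)^{1+p/2}\lesssim\|v\|_{L^p_t}^{p/2}\|v_t\|_{L^2_t}$ gives a weak-type bound at an index larger than $\beta$. Interpolation proves (6.2).

Since $\alpha-\frac12=\frac{n-4}2+\delta$, hypothesis (A) allows us to fix $j_*\in(\alpha-\frac12,\alpha]$ with $(P-1)j_*\le2$. Write
$$V(x)=\sup_{|z|\le v^\sharp(x)}|F'(z)|=V'+V'',\qquad V'=V1_{v^\sharp\le1}.$$
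Then (6.2) gives
$$
\|V'\|_{L^{n/A}}\lesssim\varepsilon_*^{A/\beta}\quad(0\le A\le(p-1)\beta),\qquad\|V''\|_{L^{n/A}}\lesssim\varepsilon_*^{A/j_*}\quad(A\ge2).\tag{6.3}
$$
Also $|F(v)|\le V|v|$ and $|\partial F(v)|\le V|\partial v|$.

For $\iota\in[\alpha,\beta]$ put $\hat\jmath(\iota)=\min\{\iota+(p-1)\beta,\ \beta+2\}$, and let $\iota\le j\le\hat\jmath(\iota)$. Apply Lemma 3 with $j'=\iota+A$. For $V'$ take $A=\max\{j-\iota,\min(1,(p-1)\beta)\}$, and for $V''$ take $A=\max\{j-\iota,2\}$. We obtain
$$
[Z]_{j,\gamma}\lesssim\varepsilon+\varepsilon_*^{c_0}[v]_{\iota,\gamma},\qquad\|\partial Z\|_j\lesssim\varepsilon+\varepsilon_*^{c_0}\|\partial v\|_\iota .\tag{6.4}
$$

### 6.3. The parts $U$ and $H_1$

Let $U_k=\mathcal K_k*|F(v)+f|$ for $k=0,1,2$. Suppose that either $m=0$ and $c\ge1$, or $p<2$, $0\le m\le1$ and $c\ge2$. We claim that
$$
\|1_{t\ge R}U_k\|^*_{j,c}\lesssim\varepsilon_1R^{-md}\quad\text{if}\quad0<j<\nu-m(h-\alpha),\quad j+\tfrac2c\le\nu+k-2md.\tag{6.5}
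$$

To prove this, write $|F(v)+f|\lesssim|v|^p+F^\flat$ with $F^\flat=V''|v|^2+|f|$. Using (6.3) with $A=n-2\alpha>2$, we get
$$
\big\||v|^p\big\|^*_{\nu,1}\lesssim\varepsilon_1,\qquad\|1_{t\ge R}F^\flat\|_{L^1}\lesssim\varepsilon_1R^{-2d}.\tag{6.6}
$$
For $m=0$, the claim now follows from Lemma 4.

For $m>0$, split the source at time $R/2$. On the earlier part we may replace $\mathcal K_k$ by $CR^{-md}\mathcal K_{k-2md}$, and then use (6.6) and Lemma 4. On the later part, $F^\flat$ is handled by (6.6). For $|v|^p=|v|^{p-m}|v|^m$, Hölder's inequality gives
$$
\big\|1_{t\ge R/2}|v|^p\big\|^*_{j',c'}\lesssim\varepsilon_1R^{-md},\qquad j'=\nu-m(h-\alpha),\quad 1/c'=1-m\sigma .
$$
Here $j'+2/c'-2=\nu-2md$, because $2d=2\sigma+h-\alpha$. Lemma 4 completes the proof of (6.5).

The weak norm in (6.5) can be replaced by the strong norm in two cases. If the last inequality is strict, interpolate between nearby values of $j$. If $0<m<1$, interpolate between nearby pairs $(m,j)$ with $j+2md$ fixed.

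By (3.2), (6.5) and (6.6),
$$
\|U\|_{L^\infty}+\|U\|_{j,\infty}+\|\partial U\|_j\lesssim\varepsilon_1\qquad(0<j<\nu).\tag{6.7}
$$
In particular $|H_1|\lesssim|U|^q$ and $|\partial_tH_1|\lesssim|U|^{q-1}U_2$. Apply (6.5) with $m=0$ at the pairs $(J/q,\,pq)$ and $(j/q,\,2q)$. By (6.1),
$$
\|H_1\|^*_{J,p}\lesssim\varepsilon_1,\qquad\|H_1\|_j\lesssim\varepsilon_1\quad(\alpha+2\le j\le\beta'+2).\tag{6.8}
$$

**If $p<2$,** we also have
$$
[H_1]_{j,\gamma}+[\partial_tH_1]_{j,\gamma}\lesssim\varepsilon_1\qquad\text{for }\alpha+2\le j\le J+\theta,\quad\gamma=\sigma+\tfrac{J-j}2,\tag{6.9}
$$
$$
[\partial_tH_1]_{J+\theta,\,d}\lesssim\varepsilon_1.\tag{6.10}
$$
In (6.9), $0<\gamma\le d$, with $\gamma=d$ at $j=\alpha+2$. The estimate follows from (6.5) at the pair $(j/q,2q)$ with $k=0$ and $m=\gamma/(qd)\in(0,1)$. Indeed $j+1+2\gamma=J+2/p\le q\nu$.

For (6.10), take $k=2$ and $m=1$ in (6.5). This gives $[U_2]_{j,d}\lesssim\varepsilon_1$ for $0<j\le\nu-1$. By (6.7), $(U^\sharp)^{q-1}\in L^{n/B}$ for $0\le B<(q-1)\nu$. Since $J+\theta<J+2\sigma\le q\nu-1$, we can arrange $j+B=J+\theta$.

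**If $p\ge2$,** put $s=\theta-\sigma\in(0,\frac12)$. Then
$$
\big\||\partial_t|^sH_1\big\|_{J+\theta}\lesssim\varepsilon_1.\tag{6.11}
$$
To see this, interpolate in (3.2) to get $\||\partial_t|^sK_1(\cdot,x)\|_{L^2_t}\lesssim\langle x\rangle^{-n+1-2s}$. By (6.6) and HLS, $\||\partial_t|^sU\|_j\lesssim\varepsilon_1$ for $0<j<\nu-1+2s$. The description of $\dot H^s(\mathbb R)$ by differences gives
$$
\||\partial_t|^sH_1\|_{L^2_t}\lesssim(U^\sharp)^{q-1}\,\||\partial_t|^sU\|_{L^2_t}.
$$
Since $q\nu-1+2s\ge J+2\theta$, Hölder's inequality proves (6.11).

### 6.4. The part $H_2$

Put $j_1=\hat\jmath(\omega)$ and $j_2=\hat\jmath(\beta')$, so that $j_1\le j_2<\nu$. We claim that
$$
j_1+(q-1)j_2>J+\theta.\tag{6.12}
$$
It suffices to check this at $\delta=\theta=0$. It is clear if $j_1=J$. Otherwise $j_1=\nu-1/p$, and there are three cases.

- If $q<2$, then $qj_1\ge J+(2-q)/p>J$.
- If $q\ge2$ and $p\ge2$, then $2j_1\ge4\kappa-1>J$.
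- If $q\ge2$ and $p<2$, then $j_2=\min(\nu,J)$. The claim is clear if $j_2=J$. If $j_2=\nu$, the left side equals $q\nu-1/p>J$.

By (6.4), (6.7), the Bernstein argument for (6.2), and $(Z^\sharp)^2\lesssim\|Z\|_{L^2_t}\|Z_t\|_{L^2_t}$, we have
$$\|U^\sharp+Z^\sharp\|_{L^{n/j}}\lesssim\varepsilon_1\qquad(j_*\le j\le j_2).$$
As in (6.3), the function $W=\sup_{|z|\le U^\sharp+Z^\sharp}|G'(z)|$ splits as $W'+W''$. Here $W'$ is bounded in $L^{n/B}$ for $0\le B\le(q-1)j_2$, and $W''$ is bounded in $L^{n/B}$ for $B\ge2$. Thus multiplication by $W$ turns bounds at all indices in an interval $[\iota,\iota']$ into bounds at all indices in $[\iota+2,\ \iota'+(q-1)j_2]$.

Now $|H_2|\le W|Z|+|g|$ and $|\partial H_1|+|\partial H_2|\lesssim W(|\partial U|+|\partial Z|)+|\partial g|$. Use (6.4), (6.7) and (6.12), noting that
$$\hat\jmath(\alpha)+(q-1)j_2>J-(\omega-\alpha)>\alpha+2.$$
We obtain
$$
\begin{aligned}
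&[H_2]_{\alpha+2,\,d}\lesssim\varepsilon_1,\\
&[H_2]_{j,\,d'}\lesssim\varepsilon_1&&(\omega+2\le j\le J+\theta),\\
&\|\partial H_1\|_j+\|\partial H_2\|_j\lesssim\varepsilon_1&&(\alpha+2\le j\le J+\theta).
\end{aligned}\tag{6.13}
$$

### 6.5. Proof of (3.1)

Lemma 2(i), (6.8) and (6.13) give
$$
\|\mathcal Tv\|_\alpha+\|\mathcal Tv\|_{\beta'}+\|\partial\mathcal Tv\|_\alpha+\|\partial\mathcal Tv\|_\beta\lesssim\varepsilon_1 .
$$
We also have $\|H_2\|_{J,p}\lesssim\varepsilon_1$. For $p\ge2$ this follows from (6.13) and Sobolev embedding in $t$. For $p<2$ it follows from Hölder's inequality on dyadic time intervals, since $d'>\sigma$. Together with (6.8) and HLS, this gives
$$
\|\mathcal R_0H\|^*_{\kappa,p}\lesssim\|H\|^*_{J,p}\lesssim\varepsilon_1 .
$$

**The case $p\ge2$.** By the embedding $\dot H^{-\sigma}(\mathbb R)\subset L^p(\mathbb R)$, Lemma 2(ii), (6.11) and (6.13),
$$
\|S*H-\mathcal R_0H\|^*_{\kappa,p}\lesssim\big\||\partial_t|^{\theta-\sigma}H\big\|_{J+\theta}\lesssim\varepsilon_1.
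$$
As $d=0$, this proves (3.1).

**The case $p<2$.** Here $\kappa=h$. Use a smooth dyadic partition in time to write $H=\sum_{T\ge1}H^T$, with $H^T$ supported in $T/2\le t\le2T$. For some $\eta>0$,
$$
T^{-\theta}\|H^T\|_{J+\theta}+\big\||\partial_t|^\theta H^T\big\|_{J+\theta}\lesssim\varepsilon_1T^{-\sigma-\eta}.\tag{6.14}
$$
The bound on the first term follows directly from (6.9) and (6.13). For the second, interpolate between zero and one time derivative. By (6.9) and (6.10), $H_1$ contributes the decay exponent
$$(1-\theta)(\sigma-\theta/2)+\theta d=\sigma+\theta(\theta-\delta)/2>\sigma.$$
By (6.13), $H_2$ contributes $(1-\theta)d'$. This exceeds $\sigma$ because $p^{-2}>\frac1p-\frac12$.

Let $w^T=S*H^T-\mathcal R_0H^T$. For each $x$, the part of $w^T(\cdot,x)$ in $t-|x|\le8T$ is supported on a set of measure $O(T)$. There we use Hölder's inequality in $t$ and Lemma 2(ii). In $t-|x|\ge8T$ we use (5.1) with $j=J+\theta$, together with $hp>1$ and $|x|^{-h}\in L^{n/h,\infty}$. The result is
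$$
\|w^T\|^*_{h,p}\lesssim T^\sigma\big\||\partial_t|^\theta H^T\big\|_{J+\theta}+T^{\sigma-\theta}\|H^T\|_{J+\theta}\lesssim\varepsilon_1T^{-\eta}.
$$
Summing over $T$ gives $\|\mathcal Tv\|^*_{\kappa,p}\lesssim\varepsilon_1$.

It remains to bound $\|1_{t\ge R}\mathcal Tv\|_\alpha$. By (6.9) and (6.13), $\|H^T\|_{\alpha+2}\lesssim\varepsilon_1T^{-d}$. By Lemma 2(i), the terms with $T>R/32$ therefore contribute $O(\varepsilon_1R^{-d})$.

For $T\le R/32$ we use (5.2). Since $n-\alpha=J-\delta$, (6.9) and (6.13) give
$$
T^\varsigma\|\langle\partial_t\rangle^\varsigma H^T\|_{n-\alpha}\lesssim\varepsilon_1\big(T^{\varsigma-\sigma-\delta/2}+T^{\varsigma-(1-\varsigma)d'}\big).
$$
Both exponents are at most $h-\alpha-d=\frac12-\sigma-\frac\delta2$, which is positive. For the first exponent this holds because $\varsigma<\frac12$. For the second, at $\delta=0$ we have
$$
\varsigma-(1-\varsigma)p^{-2}<\tfrac12(1-p^{-2})\le1-\tfrac1p .
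$$
These terms therefore contribute at most a constant times
$$\varepsilon_1R^{\alpha-h}\sum_{T\le R}T^{h-\alpha-d}\lesssim\varepsilon_1R^{-d}.$$
This completes the proof of (3.1).

### 6.6. The fixed point

By Fatou's lemma and weak compactness, $\mathcal B$ is complete for the metric $\|e^{-t}(v-\tilde v)\|_\alpha$. Let $v,\tilde v\in\mathcal B$. Then
$$|F(v)-F(\tilde v)|\le(V+\tilde V)|v-\tilde v|,\qquad|G(u)-G(\tilde u)|\le(W+\tilde W)|u-\tilde u|.$$
Apply Lemma 3 to $e^{-t}S$ and $e^{-t}E$, using (6.3) and the bounds on $W$. This gives
$$
\|e^{-t}(\mathcal Tv-\mathcal T\tilde v)\|_\alpha\lesssim\|e^{-t}(u-\tilde u)\|_\alpha\lesssim\varepsilon_*^{c_0}\|e^{-t}(v-\tilde v)\|_\alpha .
$$
So for small $\varepsilon$, the map $\mathcal T$ has a unique fixed point in $\mathcal B$.

Finally, $F(v)$ and $G(u)$ belong to $W^{1,n/(\alpha+2)}_{\rm loc}(\mathbb R^{1+n})\subset L^2_{\rm loc}$ and are supported in $\Gamma$. The linear energy estimate places $u$ and $v$ in $C_tH^1\cap C^1_tL^2$. This proves part (a). ∎
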